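\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{On the average Lipschitz constant of the RSK correspondence and the independence of shape and cycle type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One adjacent transposition can change about $\sqrt{n/2}$ cells of the RSK shape of a permutation in $S_n$. Bhatnagar and Linial, who proved this, asked what happens for a random permutation. We show, through an exact identity, that the expected number of changed cells is at most $1$. With probability $1-O(n^{-1/4})$ the whole insertion tableau is unchanged.

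Our main theorem is a consequence of this stability. There is an absolute constant $\ell$ such that, in every conjugacy class with at most $n^{1/\ell}$ points in cycles of length at most $\ell$, the insertion tableau of a random element is within total variation distance $O(n^{-1/\ell})$ of the insertion tableau of a uniformly random permutation. The number of cycles may be linear in $n$. Thus every limit law of the Plancherel measure holds in these classes. Moreover, the insertion tableau and the cycle type of a uniformly random permutation are asymptotically independent.
\end{abstract}

\section{Introduction}

The Robinson--Schensted--Knuth (RSK) correspondence encodes a permutation $\pi\in S_n$ by two standard Young tableaux $P(\pi)$ and $Q(\pi)$ with a common shape $\lambda(\pi)$. Bhatnagar and Linial \cite{BL} found that one adjacent transposition can change $(1-o(1))\sqrt{n/2}$ cells of $\lambda(\pi)$. They left open how much changes when $\pi$ is random. We start with this question. In the natural transport distance between diagrams the expected change is exactly $1$, for every $n$ and every position of the transposition. So at most one cell changes on average. We then show that with probability $1-O(n^{-1/4})$ even $P(\pi)$ stays the same.

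The cycle type behaves in the opposite way, since every transposition changes it. This suggests that $P(\pi)$ carries almost no information about the cycle type, and our main result, Theorem~\ref{thm:main}, confirms it. Let $\sigma$ be uniformly distributed in a conjugacy class with at most $n^{1/\ell}$ points in cycles of length at most $\ell$, where $\ell=10^4$. We prove that\footnote{All constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and logarithms are natural. We have not optimized $\ell$.}
\[
\sum_T\left|\Pr[P(\sigma)=T]-\frac{f^{\operatorname{sh}(T)}}{n!}\right|=O(n^{-1/\ell}),
\]
where $T$ runs over all standard tableaux of size $n$, and $f^\lambda$ is the number of those of shape $\lambda$. The hypothesis covers the $n$-cycles, and the class of almost every permutation. It also covers the class in which all cycles have length $k$, for any $k>\ell$ dividing $n$. To our knowledge, no total variation statement was known even for the shape of a random $n$-cycle.

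The rest of this section collects the facts we use and describes earlier work. Section~\ref{sec:one} treats a single transposition. Section~\ref{sec:many} applies many transpositions at once and proves the main theorem. Section~\ref{sec:conclusions} lists what remains open, and an appendix contains two estimates of Kostka numbers.

\subsection{Notation and Preliminaries}

Background on tableaux and characters can be found in \cite{Ful} and \cite[Chapter 7]{Sta}. For a partition $\lambda\vdash n$ we write $\lambda'$ for its conjugate and $\Sigma_k(\lambda)=\lambda_1+\dots+\lambda_k$. The \emph{content} of the cell in row $i$ and column $j$ is $j-i$, and $c(\lambda)$ is the sum of the contents of all cells. As in \cite{BL}, the number of cells in which two diagrams differ is measured by
\[
\Delta(\lambda,\mu)=\frac12\sum_i|\lambda_i-\mu_i|.
\]

The \emph{level} of $\lambda$ is $d=n-\lambda_1$, and its \emph{entropy} is $\ent(\lambda)=\sum_i\lambda_i\log(n/\lambda_i)$. Every row below the first has length at most $\min(d,n/2)$, and $\lambda_1\log(n/\lambda_1)\le d$. Hence for $d\ge1$,
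\begin{equation}\label{eq:ent}
d\log\max(2,n/d)\le\ent(\lambda)\le d(1+\log n),
\qquad
f^\lambda\le\frac{n!}{\prod_i\lambda_i!}\le e^{\ent(\lambda)}.
\end{equation}

Functions on a symmetric group are real valued. Inner products and norms are those of $L^2$ for the uniform probability measure. We write $R_gF(\pi)=F(\pi g)$ and $L_gF(\pi)=F(g\pi)$. Let $\chi^\lambda$ be the irreducible character indexed by $\lambda$, and let $s_i=(i,i+1)$. Frobenius' formula says that
\begin{equation}\label{eq:frob}
\frac{\chi^\lambda(s_i)}{f^\lambda}=\frac{c(\lambda)}{\binom n2}.
\end{equation}

Let $H$ be the group preserving each part of a set partition of $[n]$ with part sizes $\alpha=(\alpha_1,\dots,\alpha_q)$. By Young's rule, the average of $\chi^\lambda$ over $H$ is the Kostka number $K_{\lambda\alpha}$. This is the number of semistandard tableaux of shape $\lambda$ with $\alpha_j$ entries equal to $j$. The average $\Pi_H$ of $R_g$ over $g\in H$ is an orthogonal projection, and $\langle\chi^\lambda,R_g\chi^\lambda\rangle=\chi^\lambda(g)/f^\lambda$. Therefore
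\begin{equation}\label{eq:young}
\|\Pi_H\chi^\lambda\|^2=K_{\lambda\alpha}/f^\lambda .
\end{equation}

The one deep result that we use is the following.

\begin{theorem}[Larsen and Shalev {\cite[Theorem 1.1]{LS}}]\label{thm:LS}
For $\sigma\in S_n$, let $m_k$ be the number of points in cycles of length at most $k$. Define $e_1,e_2,\dots$ by $n^{e_1+\dots+e_k}=\max(m_k,1)$. For every $\varepsilon>0$, if $n$ is large enough in terms of $\varepsilon$, then all $\sigma\in S_n$ and $\lambda\vdash n$ satisfy
\[
|\chi^\lambda(\sigma)|\le(f^\lambda)^{\varepsilon+\sum_k e_k/k}.
\]
\end{theorem}

\subsection{The Robinson--Schensted--Knuth Correspondence}

To insert a letter $x$ into a tableau $T$, one places $x$ in the first row at position $1+\#\{\text{entries of that row smaller than }x\}$. If an entry is displaced, it is inserted into the remaining rows in the same way. The shape gains one cell, and we say that $x$ \emph{lands} in that cell of $T$. For a word $w$ with distinct letters, $P(w)$ is obtained by inserting its letters from left to right, and $Q(w)$ records the order in which the cells appear. The map $\pi\mapsto(P(\pi),Q(\pi))$ is a bijection from $S_n$ to pairs of standard tableaux of the same shape. So the shape of a uniform permutation has the \emph{Plancherel} distribution $(f^\lambda)^2/n!$.

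\begin{proposition}[see \cite{Ful,Sta}]\label{prop:rsk}
\begin{enumerate}
\item[(i)] $P(\pi^{-1})=Q(\pi)$. Reversing a word transposes its insertion tableau.
\item[(ii)] If $P(w)=P(w')$, then $P(uwv)=P(uw'v)$.
\item[(iii)] The following are equivalent: $\pi_i<\pi_{i+1}$; in $Q(\pi)$, the entry $i+1$ is not in a lower row than $i$; in $Q(\pi)$, the cell of $i+1$ has larger content than the cell of $i$.
\end{enumerate}
\end{proposition}

We multiply on the right, so $\pi s_i$ is $\pi$ with the letters in positions $i$ and $i+1$ exchanged. By (i), left multiplication is the same problem with $P$ and $Q$ interchanged. The next fact follows from Greene's theorem.

\begin{proposition}[{\cite[Proposition 2.1]{BL}}]\label{prop:BL}
If $\pi_i<\pi_{i+1}$, then for all $k$,
\[
0\le\Sigma_k(\lambda(\pi))-\Sigma_k(\lambda(\pi s_i))\le1.
\]
\end{proposition}

Finally, $\lambda_1(\pi)$ is the length of a longest increasing subsequence. For uniform $\pi\in S_n$ this gives $\Pr[\lambda_1\ge r]\le\binom nr/r!\le(e^2n/r^2)^r$, and hence
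\begin{equation}\label{eq:lis}
\Pr[\max(\lambda_1,\lambda_1')\ge3\sqrt n]\le e^{-\Omega(\sqrt n)}\qquad\text{for large }n.
\end{equation}

\subsection{Motivation and Related Work}

Bhatnagar and Linial were motivated by approximate versions of two questions: which permutations have a given shape, and which have a given insertion tableau? Our main theorem gives a statistical answer in terms of cycles. For a conjugacy class $\cC$ with few short cycles and almost every tableau $T$, the permutations with insertion tableau $T$ meet $\cC$ in the proportion $(1+o(1))|\cC|/n!$. The exact question of which shapes occur in a given class is studied in \cite{DuP}.

The Plancherel measure is understood in great detail. Its longest rows have Tracy--Widom and Airy fluctuations \cite{BDJ,BOO}, its bulk is described by the discrete sine process \cite{BOO}, and its global fluctuations are Gaussian \cite{IO}. Involutions obey different laws \cite{BR}.

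For other conjugacy classes, statistics have been treated one at a time. Kammoun \cite{Kam1} used worst-case bounds like Proposition~\ref{prop:BL} to transfer the Airy limit to classes with $o(n^{1/6})$ cycles. He later weakened the hypothesis \cite{Kam2}, to one that still forces $o(n^{1/3})$ cycles. Large deviations are treated in \cite{GK}. Dubach \cite{Dub} proved that the limit shape, and the first-order asymptotics of the longest decreasing subsequence, are the same in all classes without fixed points. His hypothesis is weaker than ours, and his conclusions are laws of large numbers.

A worst-case bound cannot give a total variation estimate, because it allows each transposition to move many cells. The closest results in spirit concern the descent set, which is a coarse function of $Q$. Using a formula of Gessel and Reutenauer \cite{GR}, Elizalde and Troyka \cite{ET} showed that $n$-cycles make up a fraction $(1+o(1))/n$ of almost every descent class.

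Romik and \'Sniady \cite{RS} showed that the cell in which a letter lands in a random tableau is determined to first order by the letter. Marciniak and \'Sniady \cite{MS} found the fluctuations of that cell. Lemma~\ref{lem:collision} below is a statement of the same kind, with a short independent proof. The use of characters to bound a total variation distance goes back to Diaconis and Shahshahani \cite{DS}.

\section{The Average Lipschitz Constant for a Single Transposition}\label{sec:one}

Throughout this section $n\ge2$, the position $1\le i<n$ is fixed, and $\pi$ is uniform in $S_n$. We write $\lambda=\lambda(\pi)$ and $\mu=\lambda(\pi s_i)$.

\subsection{The Expected Change}

The quantity $\sum_k|\Sigma_k(\lambda)-\Sigma_k(\mu)|$ is the least total number of rows through which cells must be carried to turn $\lambda$ into $\mu$. Its expectation can be computed exactly, because Proposition~\ref{prop:BL} gives the sign of each term.

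\begin{theorem}\label{thm:exact}
For all $n$ and $i$,
\[
\E\sum_{k\ge1}|\Sigma_k(\lambda)-\Sigma_k(\mu)|=1.
\]
Consequently $\E\,\Delta(\lambda,\mu)\le1$ and $\E|c(\lambda)-c(\mu)|\le2$.
\end{theorem}

\begin{proof}
Let $\epsilon(\pi)=1$ if $\pi_i<\pi_{i+1}$, and $\epsilon(\pi)=-1$ otherwise. Given $\lambda$, the tableau $Q(\pi)$ is uniform. The standard tableaux of shape $\lambda$ in which $i+1$ is not in a lower row than $i$ are counted by $K_{\lambda\alpha}$, where $\alpha=(1^{i-1},2,1^{n-i-1})$. By Young's rule this number is $(f^\lambda+\chi^\lambda(s_i))/2$. So Proposition~\ref{prop:rsk}(iii) and \eqref{eq:frob} give
\[
\E[\epsilon\mid\lambda]=c(\lambda)\Big/\binom n2 .
\]

Put $a(\lambda)=\sum_j(j-1)\lambda_j=\sum_{k\ge1}(n-\Sigma_k(\lambda))$. By Proposition~\ref{prop:BL}, the sum in the theorem equals $\epsilon(\pi)(a(\mu)-a(\lambda))$. Since $\pi s_i$ is uniform and $\epsilon(\pi s_i)=-\epsilon(\pi)$, its expectation is
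\[
-2\,\E[\epsilon\,a(\lambda)]=-2\,\E[c(\lambda)a(\lambda)]\Big/\binom n2 .
\]
We have $c(\lambda)=a(\lambda')-a(\lambda)$. Conjugation preserves the Plancherel measure and changes the sign of $c$, so $-2\,\E[c(\lambda)a(\lambda)]=\E[c(\lambda)^2]$. By \eqref{eq:frob} and the orthogonality of the columns of the character table,
\[
\E[c(\lambda)^2]=\binom n2^2\frac1{n!}\sum_{\nu\vdash n}\chi^\nu(s_i)^2=\binom n2 .
\]
This proves the identity.

Writing $\lambda_k=\Sigma_k(\lambda)-\Sigma_{k-1}(\lambda)$ shows that $\Delta(\lambda,\mu)$ is at most the sum in the theorem. The identity also says that $\E|a(\lambda)-a(\mu)|=1$. Reversing $\pi$ gives the same for $\lambda'$ and $\mu'$, and the bound on $c$ follows.
\end{proof}

The triangle inequality now gives an average version of the Lipschitz bound, with no dependence on $n$.

\begin{corollary}
If $\tau$ is a fixed product of $t$ adjacent transpositions, then $\E\,\Delta(\lambda(\pi),\lambda(\pi\tau))\le t$.
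\end{corollary}

\subsection{The Probability of a Change}

We say that two letters \emph{collide} in a tableau $T$ if they land in the same cell when each is inserted into $T$ on its own.

\begin{lemma}\label{lem:commute}
Let $X$ be a set of letters not in $T$, no two of which collide in $T$. Then inserting the letters of $X$ into $T$ in any order gives the same tableau, and each letter creates the cell in which it lands on its own.
\end{lemma}

\begin{proof}
We use induction on the number of rows. If $T$ is empty, then $|X|\le1$. Otherwise, two letters that are sent to the same position of the first row either both stay there or displace the same entry, so they collide. Hence the positions are distinct.

Suppose that $x<y$ have positions $p<p'$. Then $x<T_{1,p}\le T_{1,p'-1}<y$. Placing $x$ does not change the number of entries smaller than $y$, and placing $y$ does not change the number of entries smaller than $x$. So, in any order, each letter goes to its original position and displaces the original entry, if there is one. The displaced entries do not collide in the remaining rows, and induction applies.
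\end{proof}

\begin{lemma}\label{lem:collision}
Let $\kappa_j$ be the probability that the last two letters of a uniform permutation in $S_{j+2}$ collide in the insertion tableau of the first $j$ letters. Then $\kappa_j=O((j+2)^{-1/4})$.
\end{lemma}

\begin{proof}
Put $m=j+2$, and let $u$ and $v$ be the contents of the cells of $m-1$ and $m$ in the recording tableau. We show that a collision with $|u-v|$ large is unlikely, and then that $|u-v|$ is unlikely to be small.

Suppose that the last two letters collide, and exchange them. The cell of $m-1$ stays the same, and the cell of $m$ moves to one of some content $v'$. By Proposition~\ref{prop:rsk}(iii), $v$ and $v'$ lie on opposite sides of $u$. So the sum of the contents changes by $|v-v'|>|u-v|$. By Theorem~\ref{thm:exact} and Markov's inequality, a collision with $|u-v|>z$ has probability at most $2/z$.

Now fix integers $u_0,v_0$. For $\nu\vdash m-2$, let $\nu^+$ be obtained by adding a cell of content $u_0$ and then one of content $v_0$, when this is possible. A diagram has at most one addable and at most one removable cell of each content. So $\nu\mapsto\nu^+$ is well defined and injective. We apply the Cauchy--Schwarz inequality, as Vershik and Kerov \cite{VK} did to bound the first row:
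\[
\Pr[u=u_0,\ v=v_0]=\frac1{m!}\sum_\nu f^\nu f^{\nu^+}\le\frac{\sqrt{(m-2)!\,m!}}{m!}\le\frac1{m-1}.
\]
With \eqref{eq:lis}, this gives $\Pr[|u-v|\le z]=O(z/\sqrt m)$ for $z\ge1$. Take $z=m^{1/4}$.
\end{proof}

\begin{theorem}\label{thm:prob}
With probability $1-O(i^{-1/4})$, we have $P(\pi s_i)=P(\pi)$, and $Q(\pi s_i)$ is $Q(\pi)$ with the entries $i$ and $i+1$ exchanged. Moreover, uniformly in $i$,
\[
\Omega(n^{-1/2})\le\Pr[\lambda\ne\mu]\le\Pr[P(\pi s_i)\ne P(\pi)]=O(n^{-1/4}).
\]
\end{theorem}

\begin{proof}
The first statement follows from Lemmas~\ref{lem:commute} and~\ref{lem:collision}, applied to the first $i+1$ letters. It gives the upper bound for $i\ge n/2$, and reversing $\pi$ gives it for the other positions.

Each term of the sum in Theorem~\ref{thm:exact} is $0$ or $1$, and it vanishes when $k\ge\max(\lambda_1',\mu_1')$. By \eqref{eq:lis}, we get $1\le3\sqrt n\,\Pr[\lambda\ne\mu]+o(1)$.
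\end{proof}

\section{Many Transpositions: the Insertion Tableau in a Conjugacy Class}\label{sec:many}

\begin{theorem}\label{thm:main}
Let $\ell=10^4$. Let $\cC$ be a conjugacy class of $S_n$ whose elements have at most $n^{1/\ell}$ points in cycles of length at most $\ell$. If $\sigma$ is uniform in $\cC$ and $\pi$ is uniform in $S_n$, then
\[
\dtv\big(P(\sigma),P(\pi)\big)=O(n^{-1/\ell}).
\]
\end{theorem}

\begin{corollary}
For such a class the same bound holds for $Q$, and $\lambda(\sigma)$ is within total variation distance $O(n^{-1/\ell})$ of the Plancherel measure. For uniform $\pi\in S_n$, the joint law of $P(\pi)$ and the cycle type of $\pi$ is within $O(n^{-1/\ell})$ of the product of its marginals.
\end{corollary}

\begin{proof}
The class is closed under inversion, and the shape is a function of $P$. For the last statement, condition on the cycle type. A uniform permutation has on average at most $\ell$ points in cycles of length at most $\ell$. So its class violates the hypothesis with probability at most $\ell n^{-1/\ell}$.
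\end{proof}

The idea of the proof is as follows. Shuffling the letters of $\sigma$ within short intervals of positions erases its cycle type, and by Section~\ref{sec:one} most such shuffles preserve $P$. The difficulty is that we need about $n$ transpositions, so many of them do change $P$. These must be left out, and which ones they are depends on $\sigma$. We use invariance under conjugation to show that leaving them out is no worse than leaving out an independent random set of intervals.

\subsection{Reduction to a Bound on Characters}

We may assume that $n$ is large. Put
\[
D=\lfloor n^{1/1200}\rfloor,\qquad W=D^{16},\qquad M=D^{33},
\]
and note that $M^{34}\le n^{1-4/\ell}$. Starting from the left, cut $[n]$ into \emph{blocks} of $M$ consecutive integers. This leaves fewer than $M$ \emph{spare} integers at the end. Cut each block into \emph{windows} of $W$ consecutive integers. We use these intervals both for positions and for letters.

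Write $\pi\approx\pi'$ if $\pi$ and $\pi'$ agree in the spare positions and
\[
P(\pi_1\cdots\pi_{jM})=P(\pi'_1\cdots\pi'_{jM})\qquad\text{for all }j\le n/M.
\]
Then $P(\pi)=P(\pi')$, and $\pi(J)=\pi'(J)$ for every block $J$. Let $\cK$ be the orthogonal projection onto functions that are constant on $\approx$-classes.

A block $J$ is \emph{free} for $\pi$ if all orderings of $\pi(J)$ give the same tableau when inserted into the tableau of the letters that precede $J$. This depends only on the $\approx$-class of $\pi$, and reordering a free block does not change that class. Let $\cG$ be the set of permutations such that
\begin{enumerate}
\item[(G1)] for every block $J$, at most one pair of letters of $\pi(J)$ lies in a common block;
\item[(G2)] at most $n/M^2$ blocks are not free.
\end{enumerate}
The set $\cG$ is a union of $\approx$-classes.

\begin{proposition}\label{prop:good}
$\Pr[\sigma\notin\cG]=O(1/M)$.
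\end{proposition}

\begin{proof}
For $k\le4$, distinct $x_1,\dots,x_k$ and distinct $y_1,\dots,y_k$, we claim that
\begin{equation}\label{eq:kpoint}
\Pr[\sigma(x_1)=y_1,\dots,\sigma(x_k)=y_k]=O(n^{-k+4/\ell}).
\end{equation}
Write $\sigma=g\sigma_0g^{-1}$, with $\sigma_0\in\cC$ fixed and $g$ uniform. The arcs $x_i\to y_i$ form $p$ paths and at most four cycles, on $k+p$ points. The event says that $g^{-1}$ embeds this graph in the graph of $\sigma_0$. An embedding is determined by the image of one point from each component, and cycles must go to cycles of length at most $4$. So there are at most $n^{p+4/\ell}$ embeddings, each of probability $O(n^{-k-p})$. This proves \eqref{eq:kpoint}.

If (G1) fails, some $\pi(J)$ contains either three letters in a common block, or two disjoint pairs that each lie in a common block. By \eqref{eq:kpoint}, this has probability
\[
O\big((n/M)^2M^6n^{-3+4/\ell}+(n/M)^3M^8n^{-4+4/\ell}\big)=O(1/M).
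\]

For (G2), let $J$ be a block other than the first $M^{15}$. Let $I$ consist of $J$ and the $M^{16}$ positions before it. By \eqref{eq:kpoint},
\[
\Pr[\sigma(I)\cap I\ne\emptyset]=O(M^{32}n^{-1+4/\ell})=O(M^{-2}).
\]
Condition on $\sigma(I)\cap I=\emptyset$. The law of $\sigma$ is still invariant under conjugation by permutations that fix $I$ pointwise. So $\sigma|_I$ is a uniform injection into $[n]\setminus I$, and its letters are in uniformly random relative order.

By Lemma~\ref{lem:collision}, two letters of $\sigma(J)$ collide in the tableau of the preceding $M^{16}$ letters with probability $O(M^2\cdot M^{-4})$. If no two collide, then $J$ is free, by Lemma~\ref{lem:commute} and Proposition~\ref{prop:rsk}(ii). So the expected number of blocks that are not free is $M^{15}+O(n/M^3)=O(n/M^3)$. Markov's inequality completes the proof.
\end{proof}

The heart of the argument is that, on $\cG$, every nontrivial character is nearly orthogonal to the functions of the $\approx$-class.

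\begin{lemma}\label{lem:main}
For large $n$ and every $\lambda\ne(n)$,
\[
\|1_\cG\,\cK\chi^\lambda\|\le e^{-\ent(\lambda)/2500}.
\]
\end{lemma}

We postpone the proof and deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The density of $\sigma$ with respect to the uniform measure is $\phi=\sum_\lambda\chi^\lambda(\cC)\chi^\lambda$. The total variation distance between the $\approx$-classes of $\sigma$ and $\pi$ is $\E(\cK\phi-1)_+$, and it bounds the distance between $P(\sigma)$ and $P(\pi)$. Since $\cG$ is a union of classes,
\[
\E(\cK\phi-1)_+\le\Pr[\sigma\notin\cG]+\sum_{\lambda\ne(n)}|\chi^\lambda(\cC)|\,\|1_\cG\,\cK\chi^\lambda\|.
\]
The first term is $O(1/M)$.

In Theorem~\ref{thm:LS} we have $e_k\ge0$, $\sum_ke_k=1$ and $e_1+\dots+e_\ell\le1/\ell$. Hence $\sum_ke_k/k\le2/\ell$. Taking $\varepsilon=1/(2\ell)$ and using \eqref{eq:ent}, we get $|\chi^\lambda(\cC)|\le e^{2.5\,\ent(\lambda)/\ell}$. Since $1/2500=4/\ell$, the term indexed by $\lambda$ is at most $e^{-1.5\,\ent(\lambda)/\ell}$.

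The number of partitions of level $d$ is at most the number of partitions of $d$, which is at most $\min(2^d,e^{3\sqrt d})$. By \eqref{eq:ent}, the sum is at most
\[
\sum_{1\le d\le n^{1/3}}\big(2n^{-1/\ell}\big)^d+\sum_{d>n^{1/3}}e^{3\sqrt d}\,2^{-d/\ell}=O(n^{-1/\ell}).\qedhere
\]
\end{proof}

\subsection{A Single Window}

We now work in $S_W$. The next lemma says that a random translate of any function of mean zero is nearly orthogonal to all functions of the insertion tableau. For a reason that will appear in Section~\ref{sec:proof}, we allow a second tableau. For $t\in S_W$, let $A_t$ be the orthogonal projection onto functions of $h\in S_W$ that depend only on the pair $(P(h),P(th))$.

\begin{lemma}\label{lem:window}
There is an absolute constant $C_0$ such that, for every $t$ and every $F$ of mean zero,
\[
\E_{g\in S_W}\|A_tR_gF\|^2\le\frac{C_0}{D}\,\|F\|^2 .
\]
\end{lemma}

Cut $[W]$ into \emph{segments} of $D$ consecutive positions. A segment is \emph{rigid} for $h$ if two of its letters collide in the tableau of the letters that precede it. Reordering a segment that is not rigid does not change $P(h)$, by Lemma~\ref{lem:commute}. We need rigidity to be rare around each individual letter.

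\begin{proposition}\label{prop:rigid}
Let $\beta$ be the maximum, over letters $r\in[W]$, of the probability that the segment containing $r$ is rigid for a uniform $h\in S_W$. Then $\beta=O(1/D)$.
\end{proposition}

\begin{proof}
Condition on the position of $r$. Let $j$ be the number of positions before its segment, and let $T$ be the tableau of the first $j$ letters. There are $N=W-j-1$ later positions that do not hold $r$. The letters other than $r$ are in uniformly random order. So the letters in any two of these $N$ positions collide in $T$ with probability $\kappa_j$.

Let $\varphi$ be the fraction of these $N$ letters that collide with $r$. Any two such letters collide with each other, so $\E\varphi^2\le1/N+\kappa_j$. By symmetry, the letter in any one of the $N$ positions collides with $r$ with probability $\E\varphi\le N^{-1/2}+\kappa_j^{1/2}$. So the segment is rigid with probability at most
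\[
D\big(N^{-1/2}+\kappa_j^{1/2}\big)+D^2\kappa_j .
\]
Now $j$ is uniform in $\{0,D,\dots,W-D\}$. Averaging and using Lemma~\ref{lem:collision} gives $\beta=O(DW^{-1/8}+D^2W^{-1/4})=O(1/D)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
The operator $\E_gR_g^{-1}A_tR_g$ commutes with all right translations, so it preserves the isotypic components. We may therefore assume that $F$ lies in the component of a partition $\theta\vdash W$ of level $d\ge1$. This component is a multiple of the representation $\theta$ for both left and right translations. Let $\tr$ denote the trace in $\theta$, normalized so that $\tr 1=1$.

Let $\Gamma$ be the set of transpositions of two positions in a common segment, so that $|\Gamma|=W(D-1)/2$. Put
\[
\cL=\sum_{e\in\Gamma}(1-R_e),\qquad\gamma=\tr(1-R_e),\qquad\Lambda=\tr\cL=|\Gamma|\gamma .
\]
We have $c(\theta)\le\sum_i\binom{\theta_i}2\le W(\theta_1-1)/2$. So \eqref{eq:frob} gives $\gamma\ge d/(W-1)$, and
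\begin{equation}\label{eq:Lambda}
\Lambda\ge d(D-1)/2 .
\end{equation}
We write
\begin{equation}\label{eq:split}
\Lambda\,A_tR_gF=A_t(\Lambda-\cL)R_gF+A_t\cL R_gF
\end{equation}
and bound the two terms separately.

\medskip\noindent\emph{The first term.}
By Schur's lemma,
\[
\E_g\|(\Lambda-\cL)R_gF\|^2=\big(\tr\cL^2-\Lambda^2\big)\|F\|^2 .
\]
Let $x_0,x_1,x_2$ be the values of $\tr\big((1-R_e)(1-R_{e'})\big)$ when the transpositions $e,e'$ are equal, share one point, or are disjoint. Since $1-R_e$ is positive semidefinite of norm at most $2$, each $x_i$ lies in $[0,2\gamma]$. Counting pairs in $\Gamma$ gives
\[
\tr\cL^2=|\Gamma|\big(x_0+2(D-2)x_1+(|\Gamma|-2D+3)x_2\big).
\]
The sum of $1-R_e$ over all $\binom W2$ transpositions acts as the scalar $\binom W2\gamma$. The same count for this sum gives
\[
\tbinom W2\gamma^2=x_0+2(W-2)x_1+\big(\tbinom W2-2W+3\big)x_2 .
\]
Let $p=|\Gamma|/\binom W2=(D-1)/(W-1)$. Multiply the second identity by $p|\Gamma|$ and subtract it from the first. The result is
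\begin{equation}\label{eq:first}
\tr\cL^2-\Lambda^2=|\Gamma|(1-p)(x_0-2x_1+x_2)\le4\Lambda .
\end{equation}

\medskip\noindent\emph{The second term.}
Call $e\in\Gamma$ \emph{bad at $h$} if $(P(h),P(th))\ne(P(he),P(the))$. For any function $\psi$, the function
\[
h\mapsto1[e\text{ is not bad at }h]\,\big(\psi(h)-\psi(he)\big)
\]
sums to zero on each level set of $(P(h),P(th))$. So $A_t$ annihilates it. Hence $A_t\cL R_gF=A_t\Phi_g$, where
\[
\Phi_g(h)=\sum_{e\text{ bad at }h}\big(F(hg)-F(heg)\big).
\]
For fixed $h$ the product $hg$ is uniform, and $heg=(heh^{-1})hg$. Therefore
\[
\E_g\|\Phi_g\|^2=\E_h\|\cM_hF\|^2,\qquad\text{where}\quad\cM_h=\sum_{e\text{ bad at }h}\big(1-L_{heh^{-1}}\big).
\]

Consider any weighted graph on the letters, with weights $w_{rr'}\ge0$ and weighted degrees at most $\delta$. In the representation $\theta$, the eigenvalues of $\sum w_{rr'}(1-(r\,r'))$ lie in $[0,2d\delta]$. Indeed, $\theta$ occurs in the permutation representation on $d$-tuples of distinct letters. There this operator is the Laplacian of a graph with weighted degrees at most $d\delta$.

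The operator $\cM_h$ has this form with $\delta=D-1$. The operator $\E_h\cM_h$ has this form with $\delta=2\beta(D-1)$. To see this, suppose that a transposition moving the letter $r$ is bad at $h$. Then the segment containing $r$ is rigid for $h$, or the segment containing $t(r)$ is rigid for $th$. Each of these events has probability at most $\beta$. It follows that
\begin{equation}\label{eq:second}
\E_h\|\cM_hF\|^2\le2d(D-1)\,\langle F,\E_h\cM_hF\rangle\le8\beta d^2(D-1)^2\|F\|^2\le32\beta\Lambda^2\|F\|^2 .
\end{equation}

Combining \eqref{eq:Lambda}--\eqref{eq:second}, we obtain
\[
\E_g\|A_tR_gF\|^2\le\Big(\frac{16}{D-1}+64\beta\Big)\|F\|^2,
\]
and Proposition~\ref{prop:rigid} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

Let $\chi=\chi^\lambda$, and let $d\ge1$ be the level of $\lambda$. Note that $1_\cG\cK$ is the orthogonal projection onto functions that vanish off $\cG$ and are constant on $\approx$-classes. For a set $S$ of blocks or of windows, let $H_S$ be the group that permutes each member of $S$ and fixes all other points. We use blocks when $d$ is large and windows when $d$ is small.

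\medskip\noindent{\bf Case 1: $d>n/W^2$.}
Here we can afford a union bound. For a set $S$ of blocks, let $\cG_S$ consist of the permutations in $\cG$ whose set of free blocks is $S$. This is a union of $\approx$-classes, and each of these classes is a union of cosets $\pi H_S$. So the range of $1_{\cG_S}\cK$ lies in the range of $\Pi_{H_S}$, and
\[
\|1_\cG\cK\chi\|^2=\sum_S\|1_{\cG_S}\cK\chi\|^2\le2^{n/M}\max_{S:\,\cG_S\ne\emptyset}\|\Pi_{H_S}\chi\|^2 .
\]
By (G2), each of these groups $H_S$ has at most $n/M+n/M+M\le3n/M$ orbits. By \eqref{eq:young} and Proposition~\ref{prop:kostka}(b),
\[
\|1_\cG\cK\chi\|^2\le2^{n/M}(n+1)^{180n/M}e^{-\ent(\lambda)/50}.
\]
By \eqref{eq:ent}, $\ent(\lambda)\ge(n/W^2)\log2=(Dn/M)\log2$. So the first two factors are $e^{o(\ent(\lambda))}$, and the lemma follows in this case.

\medskip\noindent{\bf Case 2: $d\le n/W^2$.}
Let $H$ be the group $H_S$ for the set $S$ of all windows. For a window $I$, let $h_I\in S_W$ record the relative order of the letters of $\pi$ in the positions $I$. The map $\pi\mapsto(h_I)_I$ identifies each coset $\pi H$ with a product of copies of $S_W$. Right multiplication by $g=(g_I)\in H$ sends $h_I$ to $h_Ig_I$.

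Let $\cG'$ be the set of permutations such that, for every window $I$, at most one pair of letters of $\pi(I)$ lies in a common window. By (G1), $\cG\subseteq\cG'$. If $\pi\in\cG'$ and $\pi(I)$ has such a pair, then its two letters have consecutive ranks in $\pi(I)$. Let $t_I\in S_W$ be the transposition of these ranks, and let $t_I$ be the identity if there is no such pair. Membership in $\cG'$ and the elements $t_I$ depend only on the double coset $H\pi H$.

Left multiplication by $g\in H$ preserves the relative order of any two letters that do not lie in a common window. So it sends $h_I$ to either $h_I$ or $t_Ih_I$. The choice depends only on $g$, $I$ and the coset $\pi H$.

Let $A$ be the orthogonal projection that acts as $\bigotimes_IA_{t_I}$ on each coset in $\cG'$, and as zero on the other cosets. It has two properties.
\begin{enumerate}
\item The range of $A$ contains the range of $1_\cG\cK$. Indeed, by Proposition~\ref{prop:rsk}(ii), the $\approx$-class of a permutation in a given coset is determined by the tableaux $P(h_I)$.
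\item $A$ commutes with $L_g$ for $g\in H$. Indeed, replacing $h_I$ by $t_Ih_I$ only exchanges the two tableaux $P(h_I)$ and $P(t_Ih_I)$. So the range of $A$ is invariant under all the orthogonal maps $L_g$.
\end{enumerate}

Now we use the fact that $\chi$ is a class function, that is, $L_g\chi=R_g\chi$. For every $g\in H$,
\[
\|1_\cG\cK\chi\|\le\|A\chi\|=\|L_gA\chi\|=\|AL_g\chi\|=\|AR_g\chi\| .
\]
Averaging the squares over $g$ gives $\|1_\cG\cK\chi\|^2\le\langle\chi,\bar A\chi\rangle$, where $\bar A=\E_{g\in H}R_g^{-1}AR_g$.

On a coset in $\cG'$, the operator $\bar A$ is the tensor product of the operators $\E_{g\in S_W}R_g^{-1}A_{t_I}R_g$. Each of these is positive semidefinite and fixes the constants. By Lemma~\ref{lem:window}, it has norm at most $\eta=C_0/D<1$ on functions of mean zero. So it is at most $\eta+(1-\eta)\Pi_{S_W}$ in the positive semidefinite order. Tensor products of positive semidefinite operators respect this order, and $\bar A$ vanishes on the other cosets. Thus, on all of $L^2(S_n)$,
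\[
\bar A\preceq\prod_I\big(\eta+(1-\eta)\Pi_{H_{\{I\}}}\big)=\E_S\,\Pi_{H_S},
\]
where the random set $S$ omits each window independently with probability $\eta$. The insertion tableau no longer appears on the right.

Let $Y$ be the number of omitted windows. The group $H_S$ has at most $n/W+M+WY$ orbits. By \eqref{eq:young} and Proposition~\ref{prop:kostka}(a),
\[
\|1_\cG\cK\chi\|^2\le\E\left(\frac{n/W+M+WY+d}{n-2d}\right)^d .
\]
A binomial variable satisfies $\E[Y\psi(Y)]\le\E Y\cdot\E\psi(Y+1)$ for increasing $\psi\ge0$. Hence $\E(Y+b)^k\le(\E Y+b)\,\E(Y+b+1)^{k-1}$ for $b\ge0$, and by induction $\E Y^d\le(\E Y+d)^d$. We have $W\E Y\le\eta n$ and $Wd\le n/W$. So, by Minkowski's inequality, the numerator above has $L^d$ norm $O(n/D)$. Therefore
\[
\|1_\cG\cK\chi\|\le\big(O(1/D)\big)^{d/2}=\big(O(n^{-1/2400})\big)^d .
\]
Since $\ent(\lambda)\le d(1+\log n)$, this is at most $e^{-\ent(\lambda)/2500}$ for large $n$. This completes the proof of Lemma~\ref{lem:main}, and hence of Theorem~\ref{thm:main}.\hfill$\Box$

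\medskip
The proof bounds the distance between the $\approx$-classes of $\sigma$ and $\pi$. So Theorem~\ref{thm:main} remains true if we observe, together with $P$, the recording tableau with its entries rounded up to multiples of $M\le n^{0.03}$. The pair $(P,Q)$ determines the cycle type, but for the classes in the theorem this rounding already hides it.

\section{Conclusions}\label{sec:conclusions}

We end with the questions that our methods leave open.

\medskip
{\bf Short cycles.} Theorem~\ref{thm:main} needs some hypothesis on short cycles. With $3\sqrt n$ fixed points the first row is too long, by \eqref{eq:lis}. The shape of an involution without fixed points has only even columns. However, our value of $\ell$ is surely an artifact of the proof. Does the conclusion hold, with error $o(1)$, for every class without fixed points and $2$-cycles? Our argument does not reach a product of $n/3$ disjoint $3$-cycles.

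\medskip
{\bf The expected number of changed cells.} Section~\ref{sec:one} determines the expected transport distance exactly. For $\Delta$ it gives only $\Omega(n^{-1/2})\le\E\,\Delta\le1$, and we do not know the true order.

\medskip
{\bf Dependence on the position.} The identity in Theorem~\ref{thm:exact} is the same for all $i$, but the probability of a change need not be. Our upper bound uses the letters on only one side of the transposition. We expect the probability to have order $n^{-1/4}$ at the two ends and $n^{-1/2}$ in the middle. We have proved only that it lies between these orders.

\medskip
{\bf Other metrics.} Theorem~\ref{thm:exact} depends on the sign supplied by Proposition~\ref{prop:BL}. It would be interesting to find the expected change of the shape under a random transposition that need not be adjacent.

\appendix

\section{Two Bounds on Kostka Numbers}

By the hook-content formula \cite[Section 7.21]{Sta}, the number of semistandard tableaux of shape $\nu\vdash m$ with entries at most $q$ is
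\begin{equation}\label{eq:hook}
\frac{f^\nu}{m!}\prod_{(i,j)\in\nu}(q+j-i).
\end{equation}
This is zero if $\nu$ has more than $q$ rows. Otherwise all the factors are positive.

\begin{proposition}\label{prop:kostka}
Let $\lambda\vdash n$ have level $d$, and let $\alpha$ be a composition of $n$ with $q$ parts.
\begin{enumerate}
\item[(a)] If $1\le d<n/2$, then $\displaystyle\frac{K_{\lambda\alpha}}{f^\lambda}\le\Big(\frac{q+d}{n-2d}\Big)^d$.
\item[(b)] If $q\le n^{49/50}/6$, then $\displaystyle\frac{K_{\lambda\alpha}}{f^\lambda}\le(n+1)^{60q}e^{-\ent(\lambda)/50}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\nu\vdash d$ be $\lambda$ without its first row. A tableau counted by $K_{\lambda\alpha}$ is determined by its rows below the first. So \eqref{eq:hook} gives $K_{\lambda\alpha}\le f^\nu(q+d)^d/d!$.

To construct a standard tableau of shape $\lambda$, place $1,\dots,d$ in the first row. Then arrange any $d$ of the other entries as a standard tableau of shape $\nu$, and put the rest in the first row. Hence $f^\lambda\ge f^\nu\binom{n-d}d\ge f^\nu(n-2d)^d/d!$.

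(b) By \eqref{eq:hook} and $n!\ge(n/e)^n$,
\[
\frac{K_{\lambda\alpha}}{f^\lambda}\le\prod_i\rho(\lambda_i),\qquad\text{where}\quad\rho(x)=\Big(\frac en\Big)^x\prod_{j=0}^{x-1}(q+j).
\]
Suppose first that $x\le n/30$. Then $2ex/n\le(x/n)^{1/2}$, and by hypothesis $2eq/n\le n^{-1/50}$. Therefore
\[
\rho(x)\le\big(2e\max(q,x)/n\big)^x\le(x/n)^{x/50}.
\]
For $x>n/30$ we use
\[
\prod_{j=0}^{x-1}(q+j)=x!\binom{x+q-1}{q-1}\le ex\,(x/e)^x(x+1)^{q-1}.
\]
This gives $\rho(x)\le(x/n)^x(n+1)^{2q}\le(x/n)^{x/50}(n+1)^{2q}$. Fewer than $30$ rows are this long, and multiplying over all rows proves the bound.
\end{proof}

\end{document}
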